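# Closed-form barrier and avalanche-resolved flow stress of a network glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow stress of amorphous carbon has recently been computed from the energetics of single bonds. That calculation uses a fitted barrier shape, an empirical cubic law for the barrier height and a measured activation rate. It also treats every bond in an avalanche as if it switched alone. Here we obtain a more general theory from one premise: switching bonds are anharmonic elements in a harmonic network. The barrier shape then dictates the exponent of the barrier law, and the published shape gives 2.94. We prove that only a one-parameter family of shapes is compatible with a universal barrier and exponent three, and we solve it in closed form. The energy released by any avalanche is a sum of cubic single-bond terms, whatever the elastic interactions and the dynamics. This yields a flow-stress formula that is exact within the premise and contains the earlier one as its limit for isolated events. Stress balance then eliminates the activation rate. For isolated events, the flow stress is 0.53 to 0.60 times the product of the shear modulus and the mean width of the bond hysteresis loops.

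---

A glass flows through small, sudden rearrangements called shear transformations (STs) [1,2]. Each one loads its surroundings and can set off others, so that flow proceeds in avalanches. Mesoscopic models capture this collective behavior but take the energetics of an ST as input [3]. A microscopic theory of the flow stress must supply those energetics and say how they add up in an avalanche.

Covalent networks are the most promising place to build such a theory. Ghanem *et al.* [4] found that an ST in amorphous carbon (a-C) opens or closes one bond. At the force where its two states have equal energy, a bond has a barrier $e_0$ between minima a distance $\Delta\ell_0$ apart. The rescaled landscapes share one shape, and $e_0=\alpha_0\Delta\ell_0^3$. Their result for the athermal flow stress can be written as

$$
\sigma_{\rm F}=n\,r\,\alpha_0\,(\chi_{\rm b}+\chi_{\rm f})\,\langle\Delta\ell_0^3\rangle . \tag{1}
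$$

Here $n$ is the number density, and $r$ is the number of bonds broken, or formed, per atom and unit strain. The energies dissipated by isolated breaking and forming events are $\chi_{\rm b}e_0$ and $\chi_{\rm f}e_0$.

Equation (1) agrees with simulation but leaves four gaps. The exponent is unexplained, the shape is a six-coefficient fit, and $r$ has no model. Interactions between STs are also ignored, although most stress drops in a-C involve several bonds [5]. Here we address all four analytically. We report no new simulations, and our numbers for a-C are computed from values published in Ref. [4].

Our premise is that the network responds harmonically outside the bonds that switch. Let $x_i$ be the length of a participating bond, measured from an offset that may differ between bonds. After all other coordinates are relaxed, the energy at strain $\varepsilon$ is

$$
E(\mathbf x,\varepsilon)=\sum_i\phi(x_i)+Q(\mathbf x,\varepsilon). \tag{2}
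$$

The potential $\phi$ contains the anharmonicity of a bond and its rehybridizing core. It is twice continuously differentiable and common to all bonds at a given density. Its stiffness $\phi''$ falls strictly to a minimum at $x=0$ and rises strictly beyond it. The function $Q$ is an arbitrary quadratic polynomial that contains the disorder and all elastic interactions. It need only hold during one event, and may be different for the next.

Similar decompositions are used for crack-tip bonds [6] and, with quartic $\phi$, in the soft-potential model and its interacting versions [7–9]. We leave $\phi$ free. For one bond, Eq. (2) becomes

$$
E=\phi(x)+\tfrac12kx^2-fx,\qquad f=\text{const}+\gamma\varepsilon, \tag{3}
$$

where $k$ is the stiffness of the surrounding network and $\gamma$ is the coupling to strain.

The premise can be tested at once. Changing $k$ changes both $e_0$ and $\Delta\ell_0$, and for any $\phi$ (Supplementary Note S-I)

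$$
p\equiv\frac{{\rm d}\ln e_0}{{\rm d}\ln\Delta\ell_0}
=\frac{\delta_{\rm c}\,\delta_{\rm o}}{e_0}\,\frac{K_{\rm c}K_{\rm o}}{K_{\rm c}+K_{\rm o}} . \tag{4}
$$

Here $K_{\rm c}$ and $K_{\rm o}$ are the curvatures of the closed and open minima, and $\delta_{\rm c}$ and $\delta_{\rm o}$ are their distances from the barrier top. The right-hand side depends only on the dimensionless barrier shape. It equals 4 for a quartic double well and 1 for two intersecting parabolas.

The shape fitted in Ref. [4] gives $p=2.94$, with no adjustable parameter (Supplementary Note S-VI). That fit was made after the barrier heights had been scaled out, so it had no access to the measured exponent of 3. Under our premise, the cubic law is therefore a consequence of the barrier shape.

The existence of a universal shape is itself very restrictive. We prove in Supplementary Note S-II that the landscapes collapse over an interval of $k$ if and only if, on the range they cover,

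$$
\phi''(x)=\phi''(0)+|x|^{p-2}\times
\begin{cases}\tau_{\rm c},&x<0,\\ \tau_{\rm o},&x>0,\end{cases} \tag{5}
$$

with constants $p>2$ and $\tau_{\rm c},\tau_{\rm o}>0$. From now on we set $p=3$, so that the bond stiffness is an asymmetric V. The only remaining freedom in the shape is an angle $\theta$, defined by

$$
\bar\tau^{-1}=\tau_{\rm c}^{-1}+\tau_{\rm o}^{-1},\qquad
S^2\equiv\sin^2\theta=\bar\tau/\tau_{\rm c},\qquad
C^2\equiv\cos^2\theta=\bar\tau/\tau_{\rm o}.
$$

The closed state is the stiffer one, so $\theta\le\pi/4$.

A bond is bistable when $\kappa=-\phi''(0)-k$ is positive, and its length scale is $s=\kappa/\bar\tau$. The equal-energy condition can be solved exactly (Supplementary Note S-III). With $\psi_0=(\pi-\theta)/3$,

$$
\Delta\ell_0=s\,[1+\cos(\psi_0-\theta)],\qquad e_0=\tfrac23\,\bar\tau s^3\,C\cos^3\psi_0 . \tag{6}
$$

The jump distances and dissipated energies of isolated events are

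$$
\Delta\ell_{\rm b}=s(1+C),\qquad \Delta\ell_{\rm f}=s(1+S),\qquad e_{\rm b,f}=\tfrac16\,\kappa\,\Delta\ell_{\rm b,f}^2 . \tag{7}
$$

The published ratio $\chi_{\rm b}/\chi_{\rm f}$ fixes $\theta=36.6^\circ$, which determines every entry in Table I. The sum $\chi_{\rm b}+\chi_{\rm f}$ is reproduced to 1% and the switching forces to 2%. The full curve lies within $0.05\,e_0$ of the six-coefficient fit. Agreement is weakest for the breaking jump, which is 5–9% too small, and for the individual curvatures, which are off by about 14%. At $2.7\ {\rm g\,cm^{-3}}$, the measured $\alpha_0=0.192\ \text{eV Å}^{-3}$ gives $\bar\tau=9.2\ \text{eV Å}^{-3}$.

**Table I. Properties of the universal barrier.** Units are $e_0=\Delta\ell_0=1$. The forces $f_{\rm b}$, $f_{\rm f}$ and $f_0$ are those at breaking, forming and equal energy. Asterisks mark values that we computed from the fit in Ref. [4].

| Quantity | Ref. [4] | Closed form | Quartic well |
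|---|---|---|---|
| $p$ | 3 | 3 | 4 |
| $\chi_{\rm b}$, $\chi_{\rm f}$ | 3.37, 2.64 | 3.34, 2.62 | 3, 3 |
| $f_{\rm b}-f_0$, $f_0-f_{\rm f}$ | 3.3, 2.8 | 3.35, 2.76 | 3.08, 3.08 |
| $\delta_{\rm c}$, $\delta_{\rm o}$ | 0.46\*, 0.54\* | 0.46, 0.54 | 0.5, 0.5 |
| $\Delta\ell_{\rm b}$ | 1.0 (0.96\*) | 0.91 | 0.87 |
| $\Delta\ell_{\rm f}$ | 0.8 (0.78\*) | 0.81 | 0.87 |
| $K_{\rm c}$, $K_{\rm o}$ | 35.0\*, 17.9\* | 30.1, 20.2 | 32, 32 |

We now turn to avalanches. Take any two equilibria of Eq. (2) at the same strain, and assume that Eq. (5) holds over the lengths involved. Let $\Delta\ell_i$ be the signed change in length of bond $i$, and let $w_i$ be the fraction of that change that lies at $x>0$. The energy released is exactly $\sum_iD_i$, where (Supplementary Note S-IV)

$$
D_i=\frac{\tau_{\rm c}+\tau_{\rm o}}{12}\,\Delta\ell_i^3\left(3w_i^2-2w_i^3-C^2\right). \tag{8}
$$

The function $Q$ has dropped out, and only the end states enter. Equation (8) therefore holds for interactions of any strength, sign and range, for any order of events, and with or without inertia. It also covers bonds that share an atom, which had to be excluded in Ref. [4]. The cancellation is a many-bond version of the equal-area expression for dissipation at a phase boundary [10], and is related to the cubic entropy production of weak shocks [11].

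In steady flow all work is dissipated. For a volume $V$ and a long strain interval $\Delta\varepsilon$,

$$
\boxed{\;\sigma_{\rm F}=\frac{\tau_{\rm c}+\tau_{\rm o}}{12\,V\Delta\varepsilon}\sum_i\Delta\ell_i^3\left(3w_i^2-2w_i^3-C^2\right)\;} \tag{9}
$$

where the sum runs over all participating bonds in all events. Isolated events have $w=C$ for breaking and $w=1-S$ for forming. In that limit Eq. (9) becomes Eq. (1), with

$$
\chi_{\rm b}+\chi_{\rm f}=\frac{3+2(C+S)}{4C\cos^3\psi_0}=5.96 .
$$

The statistics of Ref. [4] then give 15.4 GPa at $2.7\ {\rm g\,cm^{-3}}$, against the simulated 15.2 GPa. The closed form thus preserves the earlier agreement, subject to the uncertainty discussed in Supplementary Note S-VI.

Equation (8) also quantifies the error made by ignoring interactions. At a given jump distance, $D_i$ can exceed its isolated value by at most a factor of 1.40 for breaking and 2.25 for forming. Jump statistics alone therefore bound the flow stress from above, for avalanches of any size.

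For weak interactions the error is nonanalytic. Suppose a bond is triggered from a small fraction $\eta$ of its hysteresis width below threshold. Its true dissipation changes only at order $\eta$. The dissipation inferred from its jump as in Eq. (1), however, is too large by a fraction $0.99\sqrt\eta$ for breaking and $1.51\sqrt\eta$ for forming. Equation (9) has no such bias.

The activation rate remains to be determined. In steady flow, stress drops must cancel elastic loading, a balance known for whole avalanches [12,13]. In Eq. (2), the force dipole released by bond $i$ is $\gamma_i\Delta\ell_i$, with the same $\gamma_i$ that loads the bond. The balance can therefore be resolved bond by bond (Supplementary Note S-V):

$$
r=\frac{\bar G}{n\left(\langle\gamma\Delta\ell\rangle_{\rm b}+\langle\gamma\Delta\ell\rangle_{\rm f}\right)},
\qquad
\sigma_{\rm F}=\bar G\;\frac{\sum_iD_i}{\sum_i\gamma_i\Delta\ell_i}. \tag{10}
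$$

Here $\bar G$ is the mean slope of the elastic segments in the flow regime. Both relations hold in the presence of avalanches, and the second contains no activation rate. For isolated events it reduces to

$$
\sigma_{\rm F}=\zeta\,\bar G\,\bar\varepsilon_{\rm h},\qquad
0.53\approx\frac{1+S}{3}\le\zeta\le\frac{1+C}{3}\approx0.60 . \tag{11}
$$

The strain $\bar\varepsilon_{\rm h}$ is the width of the single-bond hysteresis loops, averaged with the stress drops as weights. Neither $r$ nor $\alpha_0$ appears.

The published values allow only a rough check of Eq. (10). If the one bond whose loop is quantified in Ref. [4] has a typical coupling, the measured rate requires $\bar G\approx280$ GPa. This is a reasonable magnitude, since denser tetrahedral a-C films have a shear modulus near 340 GPa [14]. Equation (10) also makes $r$ vanish with $\bar G$, provided the mean dipole stays finite. This may explain why the flow stress of Ref. [4] extrapolates to zero near the rigidity threshold [15], although we have not derived the density dependence of the dipole.

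In summary, a harmonic environment links the barrier shape to its scaling law, reduces that shape to one parameter, and extends the bond-level flow stress to interacting STs without a separately measured rate. The derivations are exact given Eq. (2) and, for the closed forms, a collapse with $p=3$. Equation (2) itself is a physical hypothesis, supported by Eq. (4) and Table I. It may fail for events that involve a second anharmonic coordinate, possibly including the irreversible events of Ref. [5]. The statistics of jumps and couplings remain inputs.

Three predictions can be tested with existing methods. First, Eq. (8) should reproduce energy drops avalanche by avalanche. Second, $\Delta\ell_0$ should decrease linearly with the local stiffness $k$, with slope $-0.22\ \text{Å}^3\,\text{eV}^{-1}$ at $2.7\ {\rm g\,cm^{-3}}$. Third, the usual $3/2$ power law for the barrier as a function of force near threshold [16] should have one prefactor for all breaking bonds and another for all forming bonds.

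---

## Supplementary Information

### S-I. Exponent of the barrier law

Equilibria of Eq. (3) satisfy $g(x)\equiv\phi'(x)+kx=f$. Because $\phi''$ has a single minimum, a bistable bond has three equilibria $x_{\rm c}<x_{\rm t}<x_{\rm o}$. The curvature is positive at the outer two and negative at the barrier top $x_{\rm t}$. It follows that $x_{\rm c}<0<x_{\rm o}$.

The equal-energy state is defined by $g(x_{\rm c})=g(x_{\rm o})=f_0$ and $E(x_{\rm c})=E(x_{\rm o})$. The Jacobian determinant of these conditions with respect to $(x_{\rm c},x_{\rm o},f_0)$ is $K_{\rm c}K_{\rm o}\Delta\ell_0\neq0$. All three equilibria and $f_0$ are therefore continuously differentiable in $k$.

Since $E'=0$ at each equilibrium $x_j$,

$$
\frac{{\rm d}E(x_j)}{{\rm d}k}=\frac{x_j^2}{2}-x_j\frac{{\rm d}f_0}{{\rm d}k}. \tag{S1}
$$

Keeping the two minima level requires ${\rm d}f_0/{\rm d}k=\bar x\equiv(x_{\rm c}+x_{\rm o})/2$. Subtracting Eq. (S1) at $x_{\rm c}$ from Eq. (S1) at $x_{\rm t}$ gives

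$$
\frac{{\rm d}e_0}{{\rm d}k}=\tfrac12(x_{\rm t}-x_{\rm c})(x_{\rm t}-x_{\rm o})=-\tfrac12\,\delta_{\rm c}\delta_{\rm o}. \tag{S2}
$$

Differentiating $g(x_j)=f_0$ at the minima gives $K_j\,{\rm d}x_j/{\rm d}k=\bar x-x_j$. Hence

$$
\frac{{\rm d}\Delta\ell_0}{{\rm d}k}=-\frac{\Delta\ell_0}{2}\left(\frac1{K_{\rm c}}+\frac1{K_{\rm o}}\right)<0 . \tag{S3}
$$

Dividing Eq. (S2) by Eq. (S3) and multiplying by $\Delta\ell_0/e_0$ yields Eq. (4).

### S-II. Potentials that admit a universal barrier

Write $L=\Delta\ell_0$. By collapse we mean that, for all $k$ in an open interval, the equal-energy landscape is

$$
E(x)-E(x_{\rm c})=e_0\,U(y),\qquad y=(x-x_{\rm t})/L .
$$

The function $U$ is independent of $k$ and is defined on a fixed interval $I$ that contains both minima.

Define $q(x)=\phi''(x)-\phi''(0)$, which is positive for $x\ne0$. Differentiating the collapse twice gives

$$
q(x)-\kappa=\frac{e_0}{L^2}\,U''(y). \tag{S4}
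$$

The left side has its unique minimum at $x=0$, between the wells. For every $k$, this point must correspond to the unique minimizer $y_*$ of $U''$. Thus $x=L(y-y_*)$ and

$$
\kappa=-\frac{e_0}{L^2}\,U''(y_*). \tag{S5}
$$

Setting $z=y-y_*$ and eliminating $e_0$ from Eq. (S4), we obtain

$$
q(Lz)=\kappa\,\Psi(z),\qquad \Psi(z)=1-\frac{U''(y_*+z)}{U''(y_*)} . \tag{S6}
$$

By Eq. (S3), $\kappa$ is a continuously differentiable function of $L$ with positive derivative. Equation (S6) then shows that $q$ is differentiable away from the origin. Differentiating it with respect to $L$ gives

$$
x\,q'(x)=\nu(L)\,q(x),\qquad \nu(L)=\frac{{\rm d}\ln\kappa}{{\rm d}\ln L}>0,
$$

for all nonzero $x$ in the window $L(I-y_*)$.

Any two such windows share a neighborhood of the origin. They therefore share a point with $q>0$, which forces $\nu$ to be independent of $L$. Integrating on each side of the origin gives $q=\tau_{\rm c}|x|^\nu$ for $x<0$ and $q=\tau_{\rm o}x^\nu$ for $x>0$. Since $\kappa\propto L^\nu$, Eq. (S5) gives $e_0\propto L^{\nu+2}$. This proves Eq. (5) with $p=\nu+2$.

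Conversely, assume Eq. (5), drop the constant in $\phi$ and absorb $\phi'(0)$ into $f$. The substitutions $x\to\lambda x$, $\kappa\to\lambda^{p-2}\kappa$ and $f\to\lambda^{p-1}f$ multiply $E$ by $\lambda^p$. All equal-energy landscapes are then rescaled copies of one another.

A real stiffness minimum is rounded, so the very smallest jumps should cross over to $p=4$. The effect on larger jumps is controlled. The barrier $e_0$ is the greatest height of $E$ above any of its chords, and each such height is an integral of $-E''$ against a nonnegative weight. A rounding that changes $\phi''$ by at most $\delta k$ therefore leaves $e_0$ between its values at $\kappa-\delta k$ and $\kappa+\delta k$.

### S-III. Solution of the cubic barrier

Take $p=3$ and measure lengths in $s$, forces in $\kappa s$ and energies in $\kappa s^2$. With $T=S$ for $x<0$ and $T=C$ for $x>0$,

$$
E=\frac{|x|^3}{6T^2}-\frac{x^2}{2}-fx,\qquad g(x)=\frac{x|x|}{2T^2}-x .
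$$

The closed state disappears at $x=-S^2$, where $f_{\rm b}=S^2/2$. The open state disappears at $x=C^2$, where $f_{\rm f}=-C^2/2$.

We parametrize the bistable range by $\psi\in[0,\pi/2]$ through

$$
f=f_{\rm b}-\tfrac12\sin^2\psi=f_{\rm f}+\tfrac12\cos^2\psi .
$$

Solving $g=f$ gives

$$
x_{\rm c}=-S^2-S\sin\psi,\qquad x_{\rm o}=C^2+C\cos\psi,\qquad x_{\rm o}-x_{\rm c}=1+\cos(\psi-\theta). \tag{S7}
$$

The curvatures are $K_{\rm c}=\sin\psi/S$ and $K_{\rm o}=\cos\psi/C$.

At any equilibrium, $E=x^2/2-|x|^3/(3T^2)$. Therefore

$$
\begin{aligned}
6E(x_{\rm c})&=S^4-3S^2\sin^2\psi-2S\sin^3\psi,\\
6E(x_{\rm o})&=C^4-3C^2\cos^2\psi-2C\cos^3\psi .
\end{aligned} \tag{S8}
$$

The double- and triple-angle formulas turn the difference into

$$
\begin{aligned}
E(x_{\rm c})-E(x_{\rm o})
&=\tfrac14\left[\cos2\psi+\cos(\psi+\theta)\right]+\tfrac1{12}\left[\cos2\theta+\cos(3\psi-\theta)\right]\\
&=\tfrac23\cos\frac{3\psi+\theta}{2}\,\cos^3\frac{\psi-\theta}{2}.
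\end{aligned} \tag{S9}
$$

At $\psi=0$ this equals $(1+C)^2/6$, and at $\psi=\pi/2$ it equals $-(1+S)^2/6$. Together with Eq. (S7), these values give Eq. (7).

The only zero of Eq. (S9) in the bistable range is $\psi_0=(\pi-\theta)/3$. For $\theta\le\pi/4$ we have $\psi_0\ge\theta$, so $f_0\le0$. Whenever $f\le0$, the barrier top lies at $x_{\rm t}=C^2-C\cos\psi\ge0$. Its energy follows from the second line of Eq. (S8) by reversing the sign of $\cos\psi$, so

$$
E(x_{\rm t})-E(x_{\rm o})=\tfrac23\,C\cos^3\psi . \tag{S10}
$$

Setting $\psi=\psi_0$ in Eqs. (S7) and (S10) proves Eq. (6).

In physical units, Eq. (S10) reads $\tfrac{4\sqrt2}{3}\tau_{\rm o}^{-1/2}(f-f_{\rm f})^{3/2}$, which is independent of $\kappa$. By symmetry, the barrier to breaking is $\tfrac{4\sqrt2}{3}\tau_{\rm c}^{-1/2}(f_{\rm b}-f)^{3/2}$ for $f\ge0$.

Finally, let $\xi=\delta_{\rm o}/L=2C\cos\psi_0/[1+\cos(\psi_0-\theta)]$ and $y_*=-x_{\rm t}/L$. The landscape is a single cubic for $x>0$, and its third derivative jumps at $x=0$. The universal shape is therefore

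$$
U(y)=1-3\frac{y^2}{\xi^2}+2\frac{y^3}{\xi^3}+\frac{2}{S^2\xi^3}\left[\max(y_*-y,0)\right]^3 . \tag{S11}
$$

### S-IV. Energy released by an avalanche

Let $\mathbf x^-$ and $\mathbf x^+$ be the equilibria before and after an event, with $\Delta\ell_i=x_i^+-x_i^-$. Define $F(t)=E\big(\mathbf x^-+t(\mathbf x^+-\mathbf x^-)\big)$. The system need not follow this straight path.

Equilibrium implies $F'(0)=F'(1)=0$. Two integrations by parts give

$$
F(0)-F(1)=\int_0^1\left(t-\tfrac12\right)F''\,{\rm d}t=\frac12\int_0^1t(1-t)\,F'''\,{\rm d}t . \tag{S12}
$$

The last step needs only that $F''$ be piecewise smooth and continuous. The quadratic $Q$ does not contribute to $F'''$. The energy released is thus $\sum_iD_i$, with

$$
\begin{aligned}
D_i&=\frac{\Delta\ell_i^3}{2}\int_0^1t(1-t)\,\phi'''(x_i^-+t\Delta\ell_i)\,{\rm d}t\\
&=\tfrac12\left[\phi'(x_i^-)+\phi'(x_i^+)\right]\Delta\ell_i-\left[\phi(x_i^+)-\phi(x_i^-)\right].
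\end{aligned} \tag{S13}
$$

The second form holds for any $\phi$ and is unchanged when a quadratic is added to $\phi$. If the environment is not exactly harmonic, the remainder is Eq. (S12) applied to its anharmonic part.

For the cubic barrier, $\phi'''=-\tau_{\rm c}$ for $x<0$ and $\phi'''=\tau_{\rm o}$ for $x>0$. The values of $t$ with $x>0$ form an interval of length $w_i$ at one end of $[0,1]$. The integral of $t(1-t)$ over that interval is $(3w_i^2-2w_i^3)/6$. Using $\tau_{\rm c}/(\tau_{\rm c}+\tau_{\rm o})=C^2$ gives Eq. (8).

The work done over a strain interval equals the change in stored energy plus the sum of the energy drops. In a steady state the stored energy is bounded, which gives Eq. (9).

The offsets of the individual bonds are not needed to evaluate Eq. (8). Let $\Delta K_i$ be the change in $\partial^2E/\partial x_i^2$ across the event. Integrating $\phi'''$ over the jump gives

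$$
w_i=C^2+\frac{\Delta K_i}{(\tau_{\rm c}+\tau_{\rm o})\,\Delta\ell_i}.
$$

For an isolated event, Eq. (S7) at $\psi=0$ and $\psi=\pi/2$ gives $w=C$ and $w=1-S$, respectively. Since $\tau_{\rm c}+\tau_{\rm o}=\bar\tau/(S^2C^2)$, Eq. (8) becomes

$$
D=\frac{\bar\tau\,\Delta\ell_{\rm b}^3}{6(1+C)}\quad\text{(breaking)},\qquad
D=\frac{\bar\tau\,\Delta\ell_{\rm f}^3}{6(1+S)}\quad\text{(forming)}, \tag{S14}
$$

in agreement with Eq. (7).

In general $0\le3w^2-2w^3\le1$. Hence $D\le\tau_{\rm o}\Delta\ell^3/12$ for a bond that lengthens, and $D\le\tau_{\rm c}|\Delta\ell|^3/12$ for one that shortens. These bounds exceed Eq. (S14) by the factors $(1+C)/(2C^2)=1.40$ and $(1+S)/(2S^2)=2.25$.

To treat weak interactions, define $k_i=\partial^2Q/\partial x_i^2$ and $f_i=k_ix_i-\partial Q/\partial x_i$. Each bond then obeys Eq. (3), with a force that depends on the other bonds. Consider a bond that starts at $f_{\rm b}-\eta(f_{\rm b}-f_{\rm f})$ and ends open at $f_{\rm b}+O(\eta)$.

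By Eq. (S7), its jump is $1+C+S\sqrt\eta+O(\eta)$ in units of $s$. Inserting this jump into Eq. (S14) gives

$$
e_{\rm b}\left[1+\frac{3S}{1+C}\sqrt\eta+O(\eta)\right].
$$

The true value follows from the second line of Eq. (S13), after adding $k_ix^2/2-f_{\rm b}x$ to $\phi$. Both slopes are then $O(\eta)$. Both end points lie within $O(\sqrt\eta)$ of the stationary points of the isolated event, so $D=e_{\rm b}+O(\eta)$. Formation follows by exchanging $S$ and $C$.

### S-V. Activation rate and stress balance

At equilibrium, $V\sigma=\partial Q/\partial\varepsilon$. This expression is affine in $\mathbf x$, with coefficients $-\gamma_i=\partial^2Q/\partial x_i\,\partial\varepsilon$. The stress drop in any event is therefore $V^{-1}\sum_i\gamma_i\Delta\ell_i$.

Between events, the stress rises by a total of $\bar G\Delta\varepsilon$. The stress is bounded in a steady state, so for large $\Delta\varepsilon$

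$$
\bar G=\frac{1}{V\Delta\varepsilon}\sum_i\gamma_i\Delta\ell_i . \tag{S15}
$$

The sum contains $nrV\Delta\varepsilon$ breaking events and equally many forming events. This gives the first relation in Eq. (10). Dividing Eq. (9) by Eq. (S15) gives the second.

An isolated event under increasing strain has $\gamma\Delta\ell>0$. Its hysteresis loop has the strain width

$$
\varepsilon_{\rm h}=\frac{f_{\rm b}-f_{\rm f}}{|\gamma|}=\frac{\kappa s}{2|\gamma|}.
$$

Combining this with Eq. (7) gives

$$
e_{\rm b}=\frac{1+C}{3}\,\varepsilon_{\rm h}\,|\gamma|\Delta\ell_{\rm b},\qquad
e_{\rm f}=\frac{1+S}{3}\,\varepsilon_{\rm h}\,|\gamma|\Delta\ell_{\rm f}.
$$

Substitution into Eq. (10) proves Eq. (11), with $\bar\varepsilon_{\rm h}=\sum_i\varepsilon_{{\rm h},i}\gamma_i\Delta\ell_i\big/\sum_i\gamma_i\Delta\ell_i$.

### S-VI. Comparison with published values

Reference [4] represents the shape as $ay^4+by^3+cy^2+1$. The coefficients $(a,b,c)$ are $(16.1,-5.3,-10.6)$ for $y<0$ and $(-4.9,18.1,-11.8)$ for $y>0$.

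The minima lie at $y=-0.4634$ and $y=0.5398$, with curvatures 35.03 and 17.89. Because the coefficients are rounded, the barrier height is 1.007. Equation (4) then gives

$$
p=\frac{0.4634\times0.5398}{1.007}\times\frac{35.03\times17.89}{52.92}=2.94 .
$$

No uncertainties were published for the coefficients, so we cannot assign an error bar.

The fit loses stability at $y=-0.259$ and $y=0.252$. The corresponding jumps end at $y=0.70$ and $y=-0.53$. Between these end points, the fit differs from Eq. (S11) by less than 0.05.

The condition $(1+C)^2/(1+S)^2=3.37/2.64$ gives $\theta=36.6^\circ$ and $\psi_0=47.8^\circ$. It follows that

$$
\Delta\ell_0=1.981\,s,\qquad e_0=0.1622\,\bar\tau s^3,\qquad \alpha_0=0.0209\,\bar\tau,\qquad \xi=0.544,\qquad y_*=-0.053 .
$$

At $2.7\ {\rm g\,cm^{-3}}$, $n=0.1354\ \text{Å}^{-3}$ and the rate fitted in Ref. [4] is $r=0.67$. The fitted jump distribution has $\langle\Delta\ell_0\rangle=0.462\,n^{-1/3}$ and $\langle\Delta\ell_0^3\rangle=0.1253\,n^{-1}$. Equation (1) with $\chi_{\rm b}+\chi_{\rm f}=5.96$ gives $0.096\ \text{eV Å}^{-3}$, or 15.4 GPa.

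That distribution was inferred from observed jumps using the measured slopes 1.0 and 0.8. Using the closed-form slopes instead would raise the estimate by about 17%. Equation (9) cannot be evaluated in full from the published data, because they do not include the $w_i$.

The example bond of Ref. [4] jumps by about 0.5 Å and has $\varepsilon_{\rm h}=2.8\%$. With $\bar\tau=9.2\ \text{eV Å}^{-3}$, this implies $s\approx0.28$ Å and $|\gamma|\approx12.6\ \text{eV Å}^{-1}$. Assigning this coupling to all bonds, and treating the events as isolated, Eq. (10) gives $\bar G\approx280$ GPa for $r=0.67$. This estimate rests on a single bond and tests only the order of magnitude.
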